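# The largest embedding dimension of an intersection complete code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffs constructed intersection complete codes on $n$ neurons with open embedding dimension $\binom{n-1}{\lfloor (n-1)/2\rfloor}$. The best known upper bound was about twice as large. We prove that this number is the exact maximum for all sufficiently large $n$, and we determine the maximal codewords of every extremal code. The same method bounds the open embedding dimension of $k$-sparse intersection complete codes independently of $n$, which disproves a conjecture of Jeffs, Siegel, Staudinger and Wang. We also construct codes whose closed embedding dimension is finite and exponential in $n$, answering a question of Jeffs.

## 1. Introduction

A *code* is a family $\mathcal C\subseteq 2^{[n]}$ containing $\emptyset$. Its members are *codewords*, and its maximal members are *facets*. Sets $U_1,\dots,U_n\subseteq\mathbb R^d$ *realize* the code consisting of the sets $\{i:x\in U_i\}$ for $x\in\mathbb R^d$. We write $U_\sigma=\bigcap_{i\in\sigma}U_i$. The least $d$ admitting a realization by open convex sets is $\operatorname{odim}\mathcal C$, and the least $d$ for closed convex sets is $\operatorname{cdim}\mathcal C$.

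A code is *intersection complete* if it is closed under intersections. More generally, it is *max-intersection complete* if it contains all intersections of facets. It is *$k$-sparse* if all codewords have size at most $k$. Put
$$M_n=\binom{n-1}{\lfloor (n-1)/2\rfloor}.$$

### Previous results

**Open dimension.** Jeffs [3, Theorem 1.11] proved that if $\Delta\subseteq 2^{[n-1]}$ is a simplicial complex with $m\ge2$ facets, then the intersection complete code
$$\mathcal S_\Delta=\Delta\cup\{\sigma\cup\{n\}:\sigma\in\Delta\}\cup\{[n-1]\}$$
has open embedding dimension $m$. Taking the facets of $\Delta$ to be a middle layer of $2^{[n-1]}$ gives dimension $M_n$. The best upper bound I know of comes from Cruz, Giusti, Itskov and Kronholm [1] and Sperner's theorem. It is $\binom n{\lfloor n/2\rfloor}-1=(2-o(1))M_n$.

**Sparse codes.** A $k$-sparse intersection complete code has $\operatorname{cdim}\le 2k-1$ [3, Theorem 1.9], and for $k=2$ it has $\operatorname{odim}\le3$ [5]. For $k\ge3$, no bound on $\operatorname{odim}$ independent of $n$ was known. Jeffs, Siegel, Staudinger and Wang [6] conjectured that $\operatorname{odim}$ tends to infinity for *Steiner triple codes*. These consist of the triples of a Steiner triple system, the singletons and $\emptyset$, and they are 3-sparse and intersection complete.

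**Closed dimension.** The known finite values of $\operatorname{cdim}$ grow only linearly in $n$ [2, 4]. Jeffs [3, Question 10.2] asked whether they can exceed $n-1$, be superlinear, or be superpolynomial. See also [8, §3.2].

### New results

**Theorem A.** There are constants $\kappa>0$ and $n_0$ such that the following holds for every $n\ge n_0$ and every max-intersection complete code $\mathcal C\subseteq2^{[n]}$.

1. $\operatorname{odim}\mathcal C\le M_n$.
2. If no facet has size $n-1$, then $\operatorname{odim}\mathcal C\le(1-\kappa/\log^2n)M_n$.
3. If $\operatorname{odim}\mathcal C=M_n$, then for some neuron $w$ the facets are exactly $[n]\setminus\{w\}$ and the sets $\sigma\cup\{w\}$, where $\sigma$ runs over a middle layer of $2^{[n]\setminus\{w\}}$.

In particular, for $n\ge n_0$ the largest open embedding dimension of an intersection complete code on $n$ neurons is exactly $M_n$.

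**Theorem B.** Let $k\ge2$. Every $k$-sparse intersection complete code, on any number of neurons, has
$$\operatorname{odim}\mathcal C\le\binom{3k-2}{k}-1.$$
In particular, every Steiner triple code has $\operatorname{odim}\le34$, so the conjecture of [6] is false.

The codes $\mathcal S_\Delta$ include $k$-sparse examples of dimension $\binom k{\lfloor k/2\rfloor}$. The maximum over $k$-sparse intersection complete codes is therefore $2^{\Theta(k)}$.

**Theorem C.** For every $n\ge4$ there is a code on $n$ neurons with $\operatorname{cdim}=\binom{n-2}{\lfloor (n-2)/2\rfloor}$.

This answers all three parts of Jeffs' question. Restricting a realization to the affine hull of one point per codeword shows that a finite $\operatorname{cdim}$ is less than $2^n$. So Theorem C is optimal up to a factor $O(\sqrt n)$.

Theorem A makes no claim about small $n$, or about codes that are not max-intersection complete.

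### Tools and notation

We use three results on convex codes.

* **(T1)** [1, Theorem 1.2] A max-intersection complete code with $m$ facets has $\operatorname{odim}\le\max\{2,m-1\}$.
* **(T2)** [1, Theorem 1.3] If $\mathcal C'\subseteq\mathcal C$ have the same facets, then $\operatorname{odim}\mathcal C\le\operatorname{odim}\mathcal C'+1$.
* **(T3)** [3, Theorem 1.13 with $k=1$] Let $U_1,\dots,U_m\subseteq\mathbb R^d$ be open convex sets whose pairwise intersections all equal $U\ne\emptyset$. If $m>d\ge1$ and $p_i\in U_i$, then $\operatorname{conv}\{p_1,\dots,p_m\}$ meets $U$.

We also use Sperner's theorem with its equality case, and the bounded differences inequality [10]. The latter says that if $Z$ is a function of $L$ independent variables, and changing one variable changes $Z$ by at most $a$, then $\Pr(Z\ge\mathbb EZ+t)\le\exp(-2t^2/(La^2))$. All binomial tail bounds below are special cases.

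We write $\sigma+t$ and $\sigma-t$ for $\sigma\cup\{t\}$ and $\sigma\setminus\{t\}$, and $\mathbf 1[\cdot]$ for an indicator. Logarithms are natural unless a base is shown.

## 2. Realizations from spaces of functions

Let $\mathcal C$ be intersection complete. Let $\Omega\subseteq\mathcal C$ contain all facets, with $|\Omega|\ge2$. A *flag* is a pair $(H,j)$ with $H$ a facet and $j\in H$.

A function $f:\Omega\to\mathbb R$ is *$(H,j)$-admissible* if there is a codeword $c$ with $j\notin c$ such that
$$f(F)>0\ \Longrightarrow\ F\cap H\subseteq c.$$
Note that $f(F)>0$ then forces $j\notin F$.

A linear space $W\subseteq\mathbb R^\Omega$ is *adequate* if it contains the constants and, for every flag $(H,j)$, contains finitely many $(H,j)$-admissible functions whose sum is positive on $\{F:j\notin F\}$ and zero on $\{F:j\in F\}$. For example, $\mathbb R^\Omega$ is adequate, as one sees using indicators of single codewords.

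**Theorem 1.** If $W$ is adequate, then some code $\mathcal C'$ with $\Omega\subseteq\mathcal C'\subseteq\mathcal C$ has an open convex realization in dimension $\dim W-1$.

*Proof.* Neurons lying in no codeword are assigned the empty set and ignored.

**The construction.** For each neuron $j$, adequacy gives $a_j\in W$ with $a_j(F)=0$ if $j\in F$ and $a_j(F)\ge1$ otherwise. For a nonempty codeword $G$, put $d_G=\sum_{j\in G}a_j$. Thus $d_G(F)=0$ if $G\subseteq F$, and $d_G(F)\ge1$ otherwise.

For $j\in G$, apply adequacy to a facet containing $G$ and rescale. This gives a finite list $L(G,j)$ of pairs $(f,c)\in W\times\mathcal C$ such that
$$j\notin c,\qquad f(F)>0\Rightarrow F\cap G\subseteq c,\qquad\sum_{(f,c)\in L(G,j)}f\ge a_j .$$
Let $K\ge1$ be an upper bound for the lengths of these lists, the values of the functions in them, and the values of all $d_G$. Then, on $\Omega$,
$$f\le Ka_i\qquad\text{whenever }(f,c)\in L(G,j)\text{ and }i\in G\setminus c.\tag{1}$$
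Choose $\varepsilon>0$ with $2nK^3\varepsilon<1$. Then choose $\delta>0$ with $\delta<1/n$ and $K\delta<\varepsilon^n$.

We work in the affine space $\{x\in W^*:x(1)=1\}$, which has dimension $\dim W-1$. Members of $W$ are affine functions on it. Let $p_F$ be evaluation at $F$, and let $P=\operatorname{conv}\{p_F:F\in\Omega\}$. The evaluations span $W^*$, so $P$ is full-dimensional. Any inequality between members of $W$ that holds on $\Omega$ also holds on $P$.

Let $U_i$ be the set of $x\in\operatorname{int}P$ satisfying
$$f(x)<\varepsilon^{|G|}\bigl(\delta+d_G(x)\bigr)\tag{2}$$
for all codewords $G\ni i$, all $j\in G$, and all $(f,c)\in L(G,j)$ with $i\notin c$. Each $U_i$ is open and convex.

**An estimate.** Let $\sigma\neq\emptyset$ be contained in a codeword $G$, let $S$ be the smallest codeword containing $\sigma$, and let $x\in U_\sigma$. If $j\in S$ and $(f,c)\in L(G,j)$, then $S\not\subseteq c$, so $\sigma\not\subseteq c$. Hence (2) holds for this pair. Summing over all these pairs gives
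$$d_S(x)\le nK\varepsilon^{|G|}\bigl(\delta+d_G(x)\bigr).\tag{3}$$
Taking $G=S$ and using $nK\varepsilon<1/2$, we obtain
$$d_S(x)\le\delta.\tag{4}$$
In particular, $a_i\le\delta$ on $U_i$.

**Every $F\in\Omega$ occurs.** If $i\in F$, then by (1) all the inequalities (2) defining $U_i$ hold strictly at $p_F$. If $i\notin F$, then $a_i(p_F)\ge1>\delta$. So interior points of $P$ close to $p_F$ have codeword $F$.

**Only members of $\mathcal C$ occur.** Suppose $\sigma=\{i:x\in U_i\}$ is nonempty. Write $x$ as a convex combination of the points $p_F$. For each $i\in\sigma$, the sets $F$ omitting $i$ have total weight at most $a_i(x)<1/n$. Hence some $F$ contains $\sigma$.

Let $S$ be the smallest codeword containing $\sigma$, and let $i\in S$. We show that $x\in U_i$, which gives $\sigma=S\in\mathcal C$. Consider an inequality (2) defining $U_i$, with data $G,f,c$. By (1), $f(x)\le Kd_S(x)$. There are three cases.

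* *Suppose $\sigma\subseteq G$.* Since $i\in S\setminus c$, we have $\sigma\not\subseteq c$. The inequality is then one of those defining $U_{i'}$ for some $i'\in\sigma$, so it holds.

* *Suppose no codeword contains $S\cup G$.* Then $d_S+d_G\ge1$, so $\delta+d_G(x)\ge1$ by (4). Hence
$$f(x)\le K\delta<\varepsilon^n\le\varepsilon^{|G|}(\delta+d_G(x)).$$

* *Otherwise*, the smallest codeword $G'$ containing $S\cup G$ exists and has $|G'|>|G|$. We have $d_{G'}\le K(d_S+d_G)$ on $\Omega$, because the left side vanishes whenever the right side does. Applying (3) to $G'$ gives
$$d_S(x)\le nK^2\varepsilon^{|G|+1}(\delta+d_G(x))+\tfrac12d_S(x).$$
Therefore $f(x)\le2nK^3\varepsilon^{|G|+1}(\delta+d_G(x))$, and (2) holds. ∎

## 3. Sparse codes: proof of Theorem B

Assume $\mathcal C\ne\{\emptyset\}$ and take $\Omega=\mathcal C$. For $F\in\mathcal C$, list the elements of $F$ and pad with zeros to obtain $y(F)\in\mathbb R^k$. Let $W$ consist of the functions $F\mapsto\phi(y(F))$, where $\phi$ is a symmetric polynomial of degree at most $2k-2$ in each of its $k$ variables. Counting monomial symmetric polynomials gives $\dim W\le\binom{3k-2}k$.

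We use the squaring trick familiar from cyclic polytopes. For $T\subseteq[n]$ with $|T|\le k-1$, the function
$$f_T(F)=\prod_{t\in T}\prod_{\ell=1}^k\bigl(y_\ell(F)-t\bigr)^2$$
lies in $W$. It is nonnegative, and it is positive exactly when $F\cap T=\emptyset$.

Fix a flag $(H,j)$ and a codeword $F$ omitting $j$. Choose $c$ maximal among the codewords with $F\cap H\subseteq c\subseteq H-j$. Such codewords exist, since $F\cap H$ is one.

* If $c\ne\emptyset$, then $|H\setminus c|\le k-1$. The function $f_{H\setminus c}$ is admissible and positive at $F$.
* If $c=\emptyset$, then $\emptyset$ is the only codeword contained in $H-j$. So every codeword omitting $j$ is disjoint from $H$. The function $f_{\{j\}}$ is admissible and positive at $F$.

Summing these functions over $F$ shows that $W$ is adequate. Theorem 1 now gives the bound, which for $k=3$ is $\binom73-1=34$. ∎

## 4. The exact maximum: proof of Theorem A

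Put $N=\binom n{\lfloor n/2\rfloor}$, so that $N\le2M_n$ and $2^n=O(\sqrt n\,N)$. Throughout this section $n$ is sufficiently large, and all asymptotic estimates are uniform in the code. Set
$$q=\lceil n^{3/4}\rceil,\qquad\beta=100\log n,\qquad\eta=n^{-1/4}\log n,\qquad\lambda=\frac1{3(\beta+1)},\qquad\gamma=\frac{\lambda^2}{100}.$$
Thus $\gamma=\Theta(1/\log^2n)$ and $\eta=o(\gamma)$.

**Proposition 2.** Let $\mathcal F\subseteq2^{[n]}$ be an antichain of $m\ge2$ sets, each of size at most $n-2$. Let $\mathcal C$ consist of $\emptyset$ and all intersections of nonempty subfamilies of $\mathcal F$, and take $\Omega=\mathcal F$. Then there is an adequate space of dimension at most $(\frac12-\gamma)N$.

*Proof of Theorem A from Proposition 2.* A code with one facet has $\operatorname{odim}\le2$ by (T1). So assume there are at least two facets.

If no facet has size $n-1$, apply Proposition 2 to the family of facets. Theorem 1 realizes a subcode with the same facets in dimension at most $(\frac12-\gamma)N-1$. By (T2), the given code has $\operatorname{odim}\le(1-2\gamma)M_n$. This proves part 2.

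If $[n]-w$ is a facet, then every other facet contains $w$. By Sperner's theorem there are at most $M_n$ other facets, with equality only when deleting $w$ from them gives a middle layer. Parts 1 and 3 now follow from (T1) and part 2. ∎

The rest of this section proves Proposition 2, in its notation. We first find an adequate space of dimension at most $N-m+O(\eta N)$. Since $\mathbb R^{\mathcal F}$ is also adequate, only the case $m\approx N/2$ remains. In that case we save a further $\Theta(\gamma N)$ dimensions.

### 4.1 Completing a space

Say that a space $W$ *covers* a facet $F$ for the flag $(H,j)$ if some nonnegative $(H,j)$-admissible function in $W$ is positive at $F$. Covered facets omit $j$.

**Lemma 3.** Let $W\subseteq\mathbb R^{\mathcal F}$ be a linear space and $r\ge0$ an integer.

(a) Suppose that for every flag $(H,j)$, at most $r$ facets omitting $j$ are uncovered. Then there is an adequate space of dimension at most $\dim W+nr+1$.

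(b) Let $\mathcal F'\subseteq\mathcal F$ with $|\mathcal F'|\ge r$. Suppose that for every flag $(H,j)$, either all members of $\mathcal F'$ contain $j$, or at least $r$ members of $\mathcal F'$ are covered. Then there is an adequate space of dimension at most $\dim W+m-r+1$.

*Proof.* Here "covered" always refers to the original space $W$. We enlarge $W$ so that it contains the constants and has the following property.

> For each flag $(H,j)$ and each uncovered facet $F$ omitting $j$, it contains a function $g_F$ with $g_F(F)=1$ that vanishes on all other uncovered facets, including all facets containing $j$.

Label the facets by distinct real numbers $t_F$. In case (a), add the functions $F\mapsto\mathbf 1[j\notin F]\,t_F^e$ for $j\in[n]$ and $0\le e<r$. In case (b), add the indicators of the facets outside $\mathcal F'$, and the functions $F\mapsto\mathbf 1[F\in\mathcal F']\,t_F^e$ for $0\le e<|\mathcal F'|-r$. In both cases polynomial interpolation gives the property, and the dimension is as stated.

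Fix a flag. Choose a covering function for each covered facet, and let $h$ be their sum. Then $h$ is positive on the covered facets and zero elsewhere. For large $\Lambda$, each function $g_F-\Lambda h$ is positive only at $F$, so it is admissible with $c=F$. Take all these functions, together with sufficiently large multiples of the summands of $h$. Their sum is positive on the facets omitting $j$ and zero on the others. ∎

### 4.2 Counting tight codewords

Let $\Delta_j$ be the family of sets contained in some facet that omits $j$. Every nonempty codeword omitting $j$ lies in $\Delta_j$, since it is an intersection of facets.

Call $\sigma\in\Delta_j$ *$j$-tight* if at most $2q$ elements $t\notin\sigma$ satisfy $\sigma+t\in\Delta_j$. Call a set *tight* if it is $j$-tight for some $j$. Every facet is tight. A member of $\Delta_j$ that contains a $j$-tight set is itself $j$-tight.

For $R\subseteq[n]$, call a subfamily of $2^R$ *basic* if it is a union, possibly empty, of families $2^S$ with $S\subseteq R$ and $|R\setminus S|\le\beta$.

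The next lemma adapts Lubell's chain argument [9], in the spirit of Kleitman's bound for union-free families [7].

**Lemma 4.** Let $R\subseteq[n]$ have size $\nu\ge n-\beta-1$. Let $\mathcal E\subseteq2^R$ be an intersection of at most two families, each of which is basic or the complement in $2^R$ of a basic family. Then the number of tight codewords in $\mathcal E$ is at most
$$N\bigl(2^{-n}|\mathcal E|+O(2^{\nu-n}\eta)\bigr).$$

*Proof.* Put $N'=\binom\nu{\lfloor\nu/2\rfloor}$. Stirling's formula gives $N'=(1+O(\eta))2^{\nu-n}N$. It therefore suffices to prove the bound $N'(2^{-\nu}|\mathcal E|+O(\eta))$.

Let $s=2\sqrt{n\log n}$, and let $I$ be the set of integers within distance $s$ of $\nu/2$. At most $2n^{-8}2^\nu=O(\eta N')$ subsets of $R$ have size outside $I$, so we may disregard codewords of those sizes. Let $Y_0\subset\dots\subset Y_\nu$ be a uniformly random maximal chain in $2^R$. Call $(Y_i)_{i\in I}$ its *window*.

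Membership in a given basic family is constant on the window with probability $1-O(\eta)$. Indeed, if the first set of the window is outside the family, so are all later sets. If it lies in one of the constituent families $2^S$, then the conditional probability that one of the next $2s$ elements lies outside $S$ is $O(\beta s/n)=O(\eta)$.

Hence membership in $\mathcal E$ is constant on the window with probability $1-O(\eta)$. For an independent variable $J\sim\operatorname{Bin}(\nu,1/2)$, the set $Y_J$ is uniform in $2^R$, and $J\in I$ with probability $1-O(\eta)$. It follows that
$$\Pr(\text{the window meets }\mathcal E)\le2^{-\nu}|\mathcal E|+O(\eta).\tag{5}$$

Now let $\sigma\in\mathcal E$ be a $j$-tight codeword with $|\sigma|\in I$. It lies on the chain with probability at least $1/N'$. Condition on this event. If a later set of the window is a codeword, then it either contains $j$ or lies in $\Delta_j$. The first possibility requires $j$ to be among the next $2s$ elements, which has probability $O(s/n)$. The second requires the very next element $t$ to satisfy $\sigma+t\in\Delta_j$, which has probability $O(q/n)$.

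So, with unconditional probability at least $(1-O(\eta))/N'$, the set $\sigma$ is the last codeword in the window. These events are disjoint for different $\sigma$, and each implies the event in (5). The bound follows. ∎

Call a facet *large* if it omits at most $\beta$ neurons. Let $\mathcal D$ be the basic family of all subsets of large facets. Put
$$\mathcal U=2^{[n]}\setminus\mathcal D,\qquad u=2^{-n}|\mathcal U|,\qquad u_j=2^{-n}|\{Y\in\mathcal U:j\notin Y\}|.$$
Let $m_j$ be the number of facets omitting $j$.

There are at most $(n+1)^\beta=O(\eta N)$ large facets, and all other facets lie in $\mathcal U$. The family $2^{[n]-j}$ is basic. So Lemma 4 with $R=[n]$ gives
$$\frac mN\le u+O(\eta),\qquad\frac{m_j}N\le u_j+O(\eta),\qquad\frac{m-m_j}N\le u-u_j+O(\eta).\tag{6}$$

### 4.3 Easy and hard facets

Fix a flag $(H,j)$. A facet $F$ omitting $j$ is *easy* for this flag if $|F|>3n/4$, or if at least $q$ sets $E$ with $F\subseteq E\subseteq[n]$ satisfy $E\cap H\in\Delta_j$. The other facets omitting $j$ are *hard*.

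**Lemma 5.** There is a space $W_0$ of dimension $O(\eta N)$ that, for every flag, covers all but at most $2^nn^{-3}$ of the easy facets.

*Proof.* Select each set $E\subseteq[n]$ independently with probability $p=4(\log n)/q$. Let $W_0$ be spanned by the functions $F\mapsto\mathbf 1[F\subseteq E]$ for the selected sets $E$, together with the indicators of the facets of size greater than $3n/4$. There are at most $2^ne^{-n/8}$ such facets, and they are covered whenever they omit $j$. With probability at least $1/2$, at most $2p2^n=O(\eta N)$ sets are selected.

Fix a flag $(H,j)$. The function $F\mapsto\mathbf 1[F\subseteq E]$ is admissible whenever $E\cap H\in\Delta_j$. For an easy facet $F$ with $|F|\le3n/4$, the family
$$\{T\subseteq[n]\setminus F:(F\cup T)\cap H\in\Delta_j\}$$
is closed under subsets and has at least $q$ members. It has $q$ members of size at most $\ell=\lceil\log_2q\rceil$: either all its members are that small, or it contains all subsets of some $\ell$-set. Fix $q$ such members $T$, and call the sets $F\cup T$ the *witnesses* of $F$.

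Let $Z$ be the number of these facets with no selected witness. Then $Z$ bounds the number of uncovered easy facets, and $\mathbb EZ\le2^n(1-p)^q\le2^nn^{-4}$. Each set $E$ is a witness of at most $(n+1)^\ell$ facets. The bounded differences inequality gives
$$\Pr(Z>2^nn^{-3})\le\exp\bigl(-2^nn^{-8}(n+1)^{-2\ell}\bigr)=\exp\bigl(-2^{n-O(\log^2n)}\bigr).$$
A union bound over the at most $n2^n$ flags finishes the proof. ∎

**Lemma 6.** Let $(H,j)$ be a flag.

(a) If $H$ is not large, there are at most $2^nn^{-3}$ hard facets.

(b) If $H$ is large and $F$ is hard, then $F\in\mathcal U$, the codeword $\sigma=F\cap H$ is $j$-tight, and every large facet containing $\sigma$ contains $j$.

*Proof.* Put $B=[n]\setminus H$.

(a) Let $F$ be hard. Every set $E$ with $F\subseteq E\subseteq F\cup B$ has $E\cap H=F\cap H\in\Delta_j$. Therefore $|B\setminus F|<\log_2q\le|B|/4$. At most $2^ne^{-|B|/8}\le2^nn^{-3}$ sets $F$ satisfy this.

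(b) Since $|F|\le3n/4$, the facet $F$ is not large, so $F\in\mathcal U$. We have $\sigma\in\Delta_j$ because $F$ omits $j$. Taking $E=F+t$ in the definition shows that fewer than $q$ elements $t\in H\setminus\sigma$ satisfy $\sigma+t\in\Delta_j$. As $|B|\le q$, the set $\sigma$ is $j$-tight. A large facet containing $\sigma$ and omitting $j$ would give at least $n/4-\beta>2q$ elements $t\notin\sigma$ with $\sigma+t\in\Delta_j$, which is impossible. ∎

### 4.4 A bound complementary to the number of facets

**Lemma 7.** There is an adequate space of dimension at most $(1-u+O(\eta))N$.

*Proof.* For $\rho\in\mathcal D$, let $\bar\rho$ be the intersection of the large facets containing $\rho$, and put
$$g_\rho(F)=\mathbf 1[F\cap\bar\rho=\rho].$$
Let $W_1$ be spanned by the functions $g_\rho$ for which $\rho\in\mathcal D$ is a tight codeword. By Lemma 4, $\dim W_1\le(1-u+O(\eta))N$.

We claim that $W_1$ covers every hard facet $F_0$ for every flag $(H,j)$ with $H$ large. Put $\sigma=F_0\cap H$. The function $F\mapsto\mathbf 1[F\cap H=\sigma]$ is nonnegative, admissible, and positive at $F_0$. So it suffices to show that it lies in $W_1$. By inclusion–exclusion,
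$$\mathbf 1[F\cap H=\sigma]=\sum_{\sigma\subseteq\tau\subseteq H-j}(-1)^{|\tau\setminus\sigma|}\,\mathbf 1[\tau\subseteq F,\ j\notin F].$$
For each such $\tau$, Lemma 6(b) gives $j\in\bar\tau$. If $\tau\subseteq\rho\subseteq\bar\tau$, then $\rho\in\mathcal D$ and $\bar\rho=\bar\tau$. Splitting according to the value of $F\cap\bar\tau$, we obtain
$$\mathbf 1[\tau\subseteq F,\ j\notin F]=\sum_{\tau\subseteq\rho\subseteq\bar\tau-j}g_\rho(F).$$
If a function $g_\rho$ in this sum is nonzero, then $\rho=F\cap\bar\tau$ for some facet $F$ omitting $j$. Thus $\rho$ is a codeword in $\Delta_j$ containing the $j$-tight set $\sigma$. So $\rho$ is tight and $g_\rho\in W_1$. This proves the claim.

By the claim and Lemmas 5 and 6(a), for every flag $(H,j)$ the space $W_0+W_1$ covers all but at most $2^{n+1}n^{-3}$ of the facets omitting $j$. Apply Lemma 3(a), noting that $2^{n+1}n^{-2}=O(\eta N)$. ∎

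### 4.5 The number of hard facets

The next lemma is where we use the absence of facets of size $n-1$.

**Lemma 8.** If $(H,j)$ is a flag with $H$ large, then the number of hard facets is at most
$$N\bigl(u_j-\lambda(u_j+u-\tfrac12)+O(\eta)\bigr).$$

*Proof.* Put $B=[n]\setminus H$, $b=|B|$ and $R=H-j$. Then $2\le b\le\beta$. For $\sigma\subseteq R$ define
$$x(\sigma)=|\{Q\subseteq B:\sigma\cup Q\in\mathcal U\}|,\qquad y(\sigma)=|\{Q\subseteq B:(\sigma\cup Q)+j\in\mathcal U\}|.$$
Let $v(\sigma)=1$ if $\sigma\cup B\in\mathcal U$ and every large facet containing $\sigma$ contains $j$. Otherwise let $v(\sigma)=0$. Put $\bar v=2^{-n}\sum_{\sigma\subseteq R}v(\sigma)$. Then
$$2^{-n}\sum_\sigma x(\sigma)=u_j,\qquad2^{-n}\sum_\sigma\bigl(x(\sigma)+y(\sigma)\bigr)=u,\qquad\bar v\le u_j.$$

**Step 1.** Let $h(\sigma)$ be the number of hard facets $F$ with $F\cap H=\sigma$. We claim that
$$(b+1)h(\sigma)\le b\,x(\sigma)+v(\sigma).\tag{7}$$
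Assume $h(\sigma)>0$. Since $\mathcal U$ is closed under supersets, Lemma 6(b) gives $v(\sigma)=1$. The sets $F\cap B$, for the facets counted by $h(\sigma)$, form an antichain in the upward closed family counted by $x(\sigma)$.

If this antichain is $\{B\}$, then (7) is immediate. Otherwise, add one element of $B$ to each of its members. The resulting sets lie in the family but outside the antichain, and each arises at most $b$ times. Hence $h(\sigma)\le b(x(\sigma)-h(\sigma))$, which proves (7).

By Lemma 6(b), $h$ is supported on tight codewords. For each $Q\subseteq B$, the family $\{\sigma\subseteq R:\sigma\cup Q\in\mathcal U\}$ is the complement of a basic family, namely the union of $2^{H'\cap R}$ over the large facets $H'\supseteq Q$. Likewise, the support of $v$ is an intersection of two complements of basic families.

Sum (7) over the tight codewords contained in $R$, and apply Lemma 4 to these $2^b+1$ families. Each application has error $O(2^{-b}\eta N)$. We obtain
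$$\frac1N\sum_\sigma h(\sigma)\le\frac{bu_j+\bar v}{b+1}+O(\eta)=u_j-\frac{u_j-\bar v}{b+1}+O(\eta).\tag{8}$$

**Step 2.** We claim that, at every $\sigma\subseteq R$,
$$2x+y-2^b\le3(x-v).\tag{9}$$
Since $\sigma+j\subseteq H$ lies in $\mathcal D$, we have $y\le2^b-1$. So the left side is at most $2x-1$. This proves (9) when $v=0$ or $x\ge2$.

The remaining case is $v=x=1$. For each proper subset $Q$ of $B$, the set $\sigma\cup Q$ then lies in a large facet, and that facet contains $j$. Hence $y\le1$. The left side of (9) is at most $3-2^b$, which is negative because $b\ge2$. This proves (9).

Sum (9) over the $2^{n-b-1}$ subsets of $R$ and divide by $2^n$. This gives $u_j+u-\frac12\le3(u_j-\bar v)$. Therefore
$$\frac{u_j-\bar v}{b+1}\ge\frac{u_j-\bar v}{\beta+1}\ge\lambda\bigl(u_j+u-\tfrac12\bigr),$$
and the lemma follows from (8). ∎

### 4.6 Proof of Proposition 2

Suppose that every adequate space has dimension greater than $(\frac12-\gamma)N$. Since $\mathbb R^{\mathcal F}$ is adequate, $m/N>\frac12-\gamma$. Lemma 7 gives $u\le\frac12+\gamma+O(\eta)$. Together with (6) and $\eta=o(\gamma)$, these inequalities give
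$$|u-\tfrac12|\le2\gamma,\qquad\tfrac12-\gamma<\frac mN\le\tfrac12+2\gamma.\tag{10}$$

We claim that, for every flag $(H,j)$,
$$W_0\text{ covers at least }\lambda m_j-4\gamma N\text{ facets}.\tag{11}$$
If $H$ is not large, this follows from Lemmas 5 and 6(a). Suppose $H$ is large. The third inequality of (6), with (10), gives $m_j/N\ge u_j-3\gamma-o(\gamma)$. By Lemma 8 and (10), there are at most $(u_j-\lambda u_j+o(\gamma))N$ hard facets. So there are at least $(\lambda u_j-3\gamma-o(\gamma))N$ easy facets. Now (11) follows from Lemma 5 and the second inequality of (6).

We apply Lemma 3(b) to $W_0$ with $r=\lfloor6\gamma N\rfloor$, choosing $\mathcal F'$ as follows.

*Case 1: $m_j\ge\lambda N/10$ for all $j$.* Take $\mathcal F'=\mathcal F$. By (11), at least $(\lambda^2/10-4\gamma)N=6\gamma N$ facets are covered for every flag.

*Case 2: $m_w<\lambda N/10$ for some $w$.* Let $\mathcal F'$ consist of the facets containing $w$. Flags $(H,w)$ satisfy the first alternative in Lemma 3(b). For $j\ne w$, Sperner's theorem shows that at most $\binom{n-2}{\lfloor(n-2)/2\rfloor}=(\frac14+o(1))N$ facets contain both $j$ and $w$. Hence
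$$m_j\ge m-m_w-(\tfrac14+o(1))N\ge N/5.$$
By (11), for a flag $(H,j)$ the number of covered members of $\mathcal F'$ is at least
$$\lambda N/5-4\gamma N-\lambda N/10\ge6\gamma N.$$

In both cases $|\mathcal F'|\ge r$, and Lemma 3(b) gives an adequate space of dimension at most
$$m-r+O(\eta N)\le\bigl(\tfrac12-4\gamma+o(\gamma)\bigr)N.$$
This contradicts our assumption. Proposition 2, and with it Theorem A, is proved. ∎

## 5. Closed embedding dimension: proof of Theorem C

We add one neuron to Jeffs' construction in order to force the center of the sunflower to be full-dimensional. The idea of using an extra codeword for this purpose appears in [2, Theorem 3.7] and [4], where it gives linear bounds.

Let $A=[n-2]$, and call the other two neurons $z$ and $w$. Let $F_1,\dots,F_m$ be the subsets of $A$ of size $\lfloor(n-2)/2\rfloor$. They are nonempty proper subsets of $A$, and $m\ge2$. In $\mathbb R^m$, let $X=\{x:x_i\ge0\text{ for all }i,\ \sum x_i\le m+1\}$, and define
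$$V_a=\{x\in X:x_i\le1\text{ whenever }a\notin F_i\}\quad(a\in A),$$
$$V_z=\Bigl\{x\in X:\sum x_i\ge1\Bigr\},\qquad V_w=\Bigl\{x\in X:\sum x_i=m+1\Bigr\}.$$
Let $\mathcal K$ be the code realized by these closed convex sets, so that $\operatorname{cdim}\mathcal K\le m$. It has four properties.

1. The set $A$ is a codeword, and it is the only nonempty codeword omitting $z$. Indeed, every point of $X\setminus V_z$ has codeword $A$.
2. Each set $F_i\cup\{z,w\}$ is a codeword. It occurs at $(m+1)e_i$.
3. For every codeword $c$, the set $c\cap A$ either equals $A$ or is contained in some $F_i$. Indeed, a point of $X$ with all coordinates at most $1$ lies in $V_A$, while $x_i>1$ forces $c\cap A\subseteq F_i$.
4. No codeword contains $A+w$, since every point of $V_w$ has a coordinate greater than $1$.

Now let $(C_i)$ be any closed convex realization of $\mathcal K$ in $\mathbb R^d$, and let $L=\operatorname{aff}C_A$. Fix $a\in A$. By property 1, the set $C_a\setminus C_z$ is nonempty and contained in $C_A$. It is relatively open in the convex set $C_a$, so it has the same affine hull as $C_a$. Hence $C_a\subseteq L$.

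Let $U$ and $U_i$ be the interiors in $L$ of $C_A$ and $C_{F_i}$, respectively. Then $U\ne\emptyset$. By property 3, $C_{F_i}\cap C_{F_k}=C_A$ for $i\ne k$. Therefore $U_i\cap U_k=U$.

By property 2 we can choose $p_i\in C_{F_i}\cap C_w$. The convex hull of these points is a compact subset of $C_w\cap L$. By property 4 it is disjoint from the closed set $C_A$. In particular, $\dim L\ge1$.

Move each $p_i$ a sufficiently small distance toward a fixed point of $U$. The new points lie in the respective sets $U_i$, and their convex hull still misses $C_A\supseteq U$. By (T3), $m\le\dim L\le d$. Thus $\operatorname{cdim}\mathcal K=m$. ∎
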